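\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\mathbf{p}}

\title{Nonlocal Barenblatt profiles from the quadratic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Biler, Imbert and Karch on
explicit self-similar solutions of a porous medium equation with nonlocal
pressure. The singular integral behind the theorem is the area between two
graphs, and the quadratic formula gives the width of this region at every
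height. The same computation covers all dimensions and all orders
$\alpha\in(0,2)$.

\medskip\noindent
\textbf{R\'esum\'e.}
Nous red\'emontrons de fa\c{c}on \'el\'ementaire le th\'eor\`eme de Biler,
Imbert et Karch sur les profils de Barenblatt non locaux. L'int\'egrale
singuli\`ere en jeu est une aire, que l'on calcule en r\'esolvant une
\'equation du second degr\'e.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soient $m>1$, $\alpha\in(0,2]$, $R>0$ et $\lambda=1/(d(m-1)+\alpha)$. D'apr\`es
\cite{BIK1}, pour la constante $k$ donn\'ee par \eqref{eq:Phi}, la fonction
\[
u(t,x)=\Bigl(\frac kt\,\bigl(R^2t^{2\lambda}-|x|^2\bigr)_+^{\alpha/2}\Bigr)^{1/(m-1)}
\]
r\'esout $\partial_tu=\nabla\cdot(u\nabla^{\alpha-1}u^{m-1})$. Tout revient \`a
voir que $\nabla^{\alpha-1}(\rho^2-|y|^2)_+^{\alpha/2}$ est lin\'eaire pour
$|y|<\rho$. Pour $\alpha<2$, la contribution d'une direction $\theta$ est
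l'aire comprise entre deux graphes. \`A la hauteur $\tau^{\alpha/2}$, cette
r\'egion a pour largeur $2|y\cdot\theta|/(1+\tau)$, et il ne reste qu'une
int\'egrale eul\'erienne.

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:main}
\partial_tu=\nabla\cdot\bigl(u\,\nabla^{\alpha-1}(|u|^{m-1})\bigr),
\qquad t>0,\quad x\in\R^d,
\end{equation}
with $d\ge1$, $m>1$ and $0<\alpha\le2$. Here $\nabla^{\alpha-1}$ is the Fourier
multiplier with symbol $i\xi|\xi|^{\alpha-2}$, so that $\alpha=2$ gives the
classical porous medium equation.

In real variables $\nabla^{\alpha-1}=\nabla I_{2-\alpha}$, where $I_0$ is the
identity and, for $\alpha<2$, $I_{2-\alpha}v=G*v$ with
\begin{equation}\label{eq:G}
G(z)=\frac{c\,|z|^{2-d-\alpha}}{d+\alpha-2},\qquad
c=\frac{2^{\alpha-1}\,\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(1-\frac\alpha2)},
\end{equation}
and $G(z)=-c\log|z|$ if $d=\alpha=1$. This is the usual Riesz kernel, with the
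sign dictated by the symbol; see \cite[Ch.~V, \S1]{S}, and \cite[Ch.~II]{GS}
for $d=1$, $\alpha\le1$. In every case $G$ is even and locally integrable, and
$\nabla G(z)=-c\,z/|z|^{d+\alpha}$ for $z\ne0$.

We recall two standard consequences. Let $v\in W^{1,1}(\R^d)$ vanish outside the
ball $B_L=\{|x|<L\}$. Then $\nabla(G*v)=G*\nabla v$, and Young's inequality
gives
\begin{equation}\label{eq:Young}
\|I_{2-\alpha}v\|_{W^{1,1}(B_L)}\le C(d,\alpha,L)\,\|v\|_{W^{1,1}(\R^d)}.
\end{equation}
If moreover $\alpha<2$ and $v$ is $C^1$ near $y$, then
\begin{equation}\label{eq:sing}
\nabla^{\alpha-1}v(y)=\frac c2\int_{\R^d}\bigl(v(y+z)-v(y-z)\bigr)
\frac{z}{|z|^{d+\alpha}}\dd z ,
\end{equation}
and the integral converges absolutely. Indeed, since $G$ is even,
$G*\nabla v(y)=\frac12\int G(z)\nabla_z\bigl(v(y+z)-v(y-z)\bigr)\dd z$.
Integrating by parts in $\{|z|>\varepsilon\}$ leaves a boundary term
$O(\varepsilon^d|G(\varepsilon e_1)|)$, which tends to $0$.

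For $m=2$, self-similar solutions of \eqref{eq:main} were found by Biler, Karch
and Monneau \cite{BKM} when $d=1$, and by Caffarelli and V\'azquez \cite{CV} in
any dimension, through an obstacle problem. The explicit formula for all $d$,
$m$ and $\alpha$ is due to Biler, Imbert and Karch \cite{BIK1,BIK2}. They use
Bessel functions and the Weber--Schafheitlin integral to express the Riesz
potential of the profile in hypergeometric functions. The case $d=1$,
$\alpha\le1$ is reached in \cite{BIK2} by a limit and by analytic continuation.

The identity at the heart of their theorem is equivalent to Getoor's formula
\cite{G} for the fractional Laplacian of $(1-|y|^2)_+^{\alpha/2}$. It is
closely related to M.~Riesz's formula for the equilibrium measure of a ball.
Such formulas have been proved by inversion in spheres \cite[Appendix]{L} and
by Mellin transforms \cite{DKK}; see \cite{CSW} for an account of both
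approaches. The argument closest to ours is that of Dyda \cite{D}. He restricts
the fractional Laplacian to the lines through a point, and evaluates the
resulting one-dimensional principal value by a M\"obius substitution and a
power series expansion.

We keep the restriction to lines, but apply it to the first-order formula
\eqref{eq:sing}. The one-dimensional integral is then an area, which we compute
by horizontal slices. Apart from \eqref{eq:sing}, this takes only the quadratic
formula, Tonelli's theorem and Euler's Beta integral. Measuring level sets by a
sum of roots is an old device, going back to Boole \cite{B}, but we have not
found it applied to this identity. The works cited above also treat other
exponents, or points outside the ball; the theorem requires neither.

\section{Self-similar solutions}

Put $\lambda=1/(d(m-1)+\alpha)$. The nonnegative solutions of \eqref{eq:main}
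that respect its scaling have the form
$u(t,x)=t^{-d\lambda}\Phi(t^{-\lambda}x)$, and the equation for the profile is
\begin{equation}\label{eq:profile}
-\lambda\nabla\cdot(y\Phi)=\nabla\cdot\bigl(\Phi\,\nabla^{\alpha-1}\Phi^{m-1}\bigr).
\end{equation}
We use the notion of solution of \cite{BIK1}.

\begin{definition}[Weak solutions]\label{def:weak}
Let $Q=(t_0,T)\times\R^d$ and $\p=I_{2-\alpha}(|u|^{m-1})$. We call $u$ a
\emph{weak solution} of \eqref{eq:main} in $Q$ with initial datum $u_0$ if $u$
and $u\nabla\p$ belong to $L^1(Q)$, if
$\p\in L^1(t_0,T;W^{1,1}_{\rm loc}(\R^d))$, and if
\begin{equation}\label{eq:weak}
\iint_Q u\,(\varphi_t-\nabla\p\cdot\nabla\varphi)\dd x\dd t
+\int u_0(x)\varphi(t_0,x)\dd x=0
\end{equation}
for all $\varphi\in C^1(\overline Q)$ that are compactly supported in $x$ and
vanish near $t=T$.
\end{definition}

\begin{theorem}[Biler--Imbert--Karch]\label{thm:main}
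Let $d\ge1$, $\alpha\in(0,2]$, $m>1$ and $R>0$, and set
\begin{equation}\label{eq:Phi}
\Phi(y)=\Bigl(k\,(R^2-|y|^2)_+^{\alpha/2}\Bigr)^{\frac1{m-1}},\qquad
k=d\lambda K,\qquad
K=\frac{\Gamma(\frac d2)}{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{d+\alpha}2)}.
\end{equation}
Then $\Phi$ solves \eqref{eq:profile} in the sense of distributions, and
$u(t,x)=t^{-d\lambda}\Phi(t^{-\lambda}x)$ is a weak solution of \eqref{eq:main}
in $(t_0,T)\times\R^d$, with datum $u(t_0,\cdot)$, whenever $0<t_0<T<\infty$.
The equation holds pointwise for $|x|\ne Rt^\lambda$. At the interface
$|x|=Rt^\lambda$, the function $u$ is H\"older continuous with exponent
$\min\{\frac{\alpha}{2(m-1)},1\}$.
\end{theorem}

The endpoint $t_0=0$ is treated in Section~\ref{sec:Cauchy}. For $\rho>0$ write
\[
w_\rho(y)=(\rho^2-|y|^2)_+^{\alpha/2}.
\]
This function is continuous, smooth off the sphere $|y|=\rho$, and has an
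integrable gradient, so $w_\rho\in W^{1,1}(\R^d)$. The theorem rests on the
following identity.

\begin{lemma}\label{lem:key}
If $\alpha\in(0,2]$ and $|y|<\rho$, then
$\nabla^{\alpha-1}w_\rho(y)=-\dfrac{y}{dK}$.
\end{lemma}

\begin{proof}
For $\alpha=2$ we have $dK=\frac12$ and the claim is clear. Let $\alpha<2$. In
polar coordinates, with $\mathbb S^0=\{\pm1\}$ carrying the counting measure,
\eqref{eq:sing} reads
\begin{equation}\label{eq:polar}
\nabla^{\alpha-1}w_\rho(y)=\frac c2\int_{\Sph}\theta\int_0^\infty(f_+-f_-)\dd r\dd\theta,
\qquad f_\pm(r)=\frac{w_\rho(y\pm r\theta)}{r^\alpha}.
\end{equation}
Fix $\theta$, and put $a=\rho^2-|y|^2>0$ and $b=y\cdot\theta$. Then
\[
f_\pm(r)=\Bigl(\frac a{r^2}\mp\frac{2b}r-1\Bigr)_+^{\alpha/2}.
\]
For $r,\tau>0$, the inequality $f_\pm(r)>\tau^{\alpha/2}$ therefore means
$(1+\tau)r^2\pm2br-a<0$, that is,
\[
r<r_\pm(\tau)=\frac{\mp b+\sqrt{b^2+a(1+\tau)}}{1+\tau}.
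\]
The square root cancels in the difference:
\begin{equation}\label{eq:width}
r_+(\tau)-r_-(\tau)=-\frac{2b}{1+\tau}.
\end{equation}
We now compute the area between the graphs of $f_+$ and $f_-$ by horizontal
slices. We have
\[
f_+(r)-f_-(r)=\int_0^\infty
\bigl(\mathbf 1_{\{r<r_+(\tau)\}}-\mathbf 1_{\{r<r_-(\tau)\}}\bigr)\dd(\tau^{\alpha/2}),
\]
and by \eqref{eq:width} the integrand does not change sign. Tonelli's theorem
and Euler's Beta integral give
\[
\int_0^\infty(f_+-f_-)\dd r
=-2b\int_0^\infty\frac{\frac\alpha2\,\tau^{\alpha/2-1}}{1+\tau}\dd\tau
=-2\,\Gamma(1+\tfrac\alpha2)\,\Gamma(1-\tfrac\alpha2)\;y\cdot\theta .
\]
Insert this in \eqref{eq:polar}. Since
$\int_{\Sph}\theta\,(y\cdot\theta)\dd\theta=|\Sph|\,y/d$ and
$|\Sph|=2\pi^{d/2}/\Gamma(\frac d2)$, the value of $c$ in \eqref{eq:G} yields
\[
\nabla^{\alpha-1}w_\rho(y)
=-c\,|\Sph|\,\Gamma(1+\tfrac\alpha2)\,\Gamma(1-\tfrac\alpha2)\,\frac yd
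=-\frac{y}{dK}.\qedhere
\]
\end{proof}

\begin{remark}
The set $\{x:\rho^2-|x|^2>\tau|x-y|^2\}$ is a ball centred at
$\tau y/(1+\tau)$, and $r_\pm(\tau)$ are the distances from $y$ to its boundary
in the directions $\pm\theta$. Thus \eqref{eq:width} is the classical chord
computation behind Newton's theorem that gravity is linear inside a homogeneous
ball. The proof exhibits $\nabla^{\alpha-1}w_\rho(y)$ as a superposition of the
Newtonian fields of these balls.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi^{m-1}=d\lambda K\,w_R$, the lemma gives
$\nabla^{\alpha-1}\Phi^{m-1}=-\lambda y$ in $B_R$. Outside $B_R$ we have
$\Phi=0$. Hence $\Phi\,\nabla^{\alpha-1}\Phi^{m-1}=-\lambda y\Phi$ in $\R^d$,
and \eqref{eq:profile} follows by taking the divergence.

By the choice of $\lambda$, we have $u^{m-1}=\frac kt\,w_{Rt^\lambda}$. The
lemma with $\rho=Rt^\lambda$ gives, in the same way,
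\begin{equation}\label{eq:flux}
u\,\nabla\p=-\frac\lambda t\,x\,u .
\end{equation}
So $u$ and $u\nabla\p$ are bounded and have bounded support in
$(t_0,T)\times\R^d$. The condition on $\p$ in Definition~\ref{def:weak} follows
from \eqref{eq:Young}, because $\|u^{m-1}(t)\|_{W^{1,1}}$ is bounded on
$[t_0,T]$. For a test function $\varphi$, the substitution $x=t^\lambda y$ and
\eqref{eq:flux} give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int u\varphi\dd x
&=\frac{\mathrm d}{\mathrm dt}\int\Phi(y)\,\varphi(t,t^\lambda y)\dd y\\
&=\int u\Bigl(\varphi_t+\frac\lambda t\,x\cdot\nabla\varphi\Bigr)\dd x
=\int u\,(\varphi_t-\nabla\p\cdot\nabla\varphi)\dd x .
\end{align*}
Integration over $(t_0,T)$ yields \eqref{eq:weak}. Away from the interface,
both $u$ and the flux \eqref{eq:flux} are smooth, so the equation holds there
pointwise.

Finally, $u=(k/t)^{1/(m-1)}(R^2t^{2\lambda}-|x|^2)_+^\gamma$ with
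$\gamma=\frac\alpha{2(m-1)}$. The map $h\mapsto h_+^\gamma$ is locally H\"older
continuous with exponent $\min\{\gamma,1\}$, and therefore so is $u$, jointly
in $(t,x)$ for $t>0$.
\end{proof}

Since $(-\Delta)^{\alpha/2}=-\nabla\cdot\nabla^{\alpha-1}$, taking the
divergence in Lemma~\ref{lem:key} also reproves Getoor's formula.

\begin{corollary}[Getoor \cite{G}]
For $\alpha\in(0,2]$, one has
$K(-\Delta)^{\alpha/2}(1-|y|^2)_+^{\alpha/2}=1$ in $B_1$.
\end{corollary}

\section{The Cauchy problem}\label{sec:Cauchy}

The function $u$ of Theorem~\ref{thm:main} is also a weak solution in the whole
strip $(0,T)\times\R^d$, with the point mass $M\delta_0$ as initial datum,
where $M=\int\Phi\dd y$. Indeed, by \eqref{eq:flux} and scaling, for $0<t<T$,
\[
\|u(t)\|_1=M,\qquad
\|u(t)\nabla\p(t)\|_1\le\lambda RM\,t^{\lambda-1},\qquad
\|u^{m-1}(t)\|_{W^{1,1}}\le C_T\,t^{(d+\alpha-1)\lambda-1}.
\]
These bounds are integrable at $t=0$, since $\lambda>0$ and $d+\alpha>1$.
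Together with \eqref{eq:Young}, they give the integrability conditions of
Definition~\ref{def:weak} on $(0,T)$. We may then let $t_0\to0$ in
\eqref{eq:weak}, whose last term is
$\int\Phi(y)\varphi(t_0,t_0^\lambda y)\dd y$ and tends to $M\varphi(0,0)$.

\end{document}
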